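\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\Fth}{\mathbb{F}_\theta^+}
\newcommand{\Feta}{\mathbb{F}_\eta^+}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Rigidity in Rank 2 Graph Algebras}
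\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The C*-algebra of an aperiodic 2-graph on one vertex does not depend on
its commutation relations. We show that, for almost all relations, the
algebra together with its diagonal determines them, and the outer Weyl
group is trivial. The associated Thompson-like group also determines the
relations, and has no outer automorphisms. In the course of the proof we
show that almost every reversible brickwork cellular automaton has the
smallest possible centralizer and no local conserved quantities.
\end{abstract}

\maketitle

\section{Introduction}

A rank 2 graph on one vertex, in the sense of Kumjian and Pask \cite{KP},
is a semigroup $\Fth$ with $m$ blue and $n$ red generators, whose
commutation relations are given by a permutation $\theta$ of $mn$ points.
Davidson and Yang \cite{DY} characterized the periodic ones, described
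their C*-algebras, and observed that periodicity is exceptional. For all
other $\theta$, the algebra $\ca(\Fth)$ is isomorphic to
$\mathcal O_m\otimes\mathcal O_n$ by work of Evans \cite{Evans}, so it
retains no information about $\theta$. In this paper we determine how much
is retained in the typical case once the diagonal subalgebra $\fD_\theta$
is taken into account.

The answer is everything. We single out a class of permutations, called
\emph{stiff}, by four conditions which can be checked from $\theta$ in
finitely many steps. The proportion of stiff permutations tends to $1$ as
$m,n\to\infty$ with $m/n$ and $n/m$ bounded (Theorem~\ref{T:typical}).
For stiff $\theta$ and $\eta$, the pairs $(\ca(\Fth),\fD_\theta)$ and
$(\ca(\Feta),\fD_\eta)$ are isomorphic only when the two sets of relations
differ by a renaming of the generators. Indeed every isomorphism of the
underlying groupoids is such a renaming followed by an inner automorphism
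(Theorem~\ref{T:main}). This also classifies almost all of the
corresponding higher dimensional Thompson groups of \cite{LV,Yang}, and
shows that their automorphisms are all inner.

Nothing of the kind happens in rank one. Matsumoto and Matui \cite{MM}
classified the diagonals of simple Cuntz--Krieger algebras by a pointed
abelian group and a sign, and the outer Weyl group of $\mathcal O_n$ is
infinite (see \cite{CHS}). In higher rank, Matui \cite{Matui2} classified
the groupoids of products of 1-graphs. Carlsen and Rout \cite{CR}
translated several kinds of diagonal-preserving isomorphism into dynamical
terms. The problem of recovering $\theta$ from the nonself-adjoint algebra
was studied by Power \cite{Power}.

We follow the familiar route from rigidity of cocycles to rigidity of orbit
equivalence; see Li \cite{Li} for the topological version. It leads to two
statements about the reversible cellular automaton defined by $\theta$: it
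has no conserved densities of any finite range, and no unexpected
conjugacies of any radius (Corollary~\ref{C:CA}). Conserved densities of
such automata have been sought by computer, one range at a time
\cite{KHGD}. For continuous families of quantum gates, their typical
absence follows from a single example by analyticity \cite{Typ}. That
method does not apply to a finite set of permutations.

The main new ingredient is a comparison of two growth rates. A discrepancy
between two paths can persist along a vertical line in two ways, according
as the paths agree on the right or on the left. We need to keep a
discrepancy of one kind alive while erasing those of the other kind at an
arbitrary distance. Counting shows that this can be done if the first kind
has the larger growth rate. For a random permutation the two rates are
very nearly equal. We show that they nevertheless differ, and that the
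difference has the same sign for vertical and for horizontal lines.

The theorem compares two stiff permutations. We do not decide whether a
stiff permutation can have the same groupoid as a non-stiff one of the same
size. Nor do we address the problem, posed in \cite{DY}, of finding a
computable criterion for periodicity.

\section{Background}

Let $\bm=\{1,\dots,m\}$ and $\bn=\{1,\dots,n\}$ with $m,n\ge2$, and let
$\theta$ be a permutation of $\bm\times\bn$. The unital semigroup $\Fth$
has blue generators $e_i$, $i\in\bm$, red generators $f_j$, $j\in\bn$, and
relations
\[ e_if_j=f_{j'}e_{i'}\quad\text{where }\theta(i,j)=(i',j'). \]
The degree $d(w)\in\bN^2$ counts the letters of each colour; here
$0\in\bN$. We write $\ep_1=(1,0)$ and $\ep_2=(0,1)$. If $p\le d(w)$, then
$w$ has a unique prefix of degree $p$ and a unique suffix of degree $p$.

\subsection{Tiles}
Draw the relation above as a square \emph{tile} with bottom $i$, right side
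$j$, left side $j'$ and top $i'$. Each choice of bottom and right side
occurs on exactly one tile, as does each choice of left side and top. Words
correspond to tiled rectangles.

Rotating all tiles through $180^\circ$ gives the tiles of another
permutation $\theta^\circ$. Reflecting them in the main diagonal gives a
permutation $\theta^t$ of $\bn\times\bm$, which defines the same semigroup
as $\theta$ with the colours exchanged. A \emph{relabelling} is an
isomorphism $\Fth\to\Feta$ which preserves colours. A product of two
generators has a second factorization exactly when their colours differ. So
every isomorphism $\Fth\to\Feta$ is a relabelling onto $\Feta$ or onto
$\mathbb F^+_{\eta^t}$.

\subsection{Paths and the groupoid}\label{S:groupoid}
The infinite path space $X=X_\theta$ is the Cantor set of tilings of the
first quadrant. The maps $S$ and $T$ delete the first column and the first
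row respectively, and $\sigma^p=S^{p_1}T^{p_2}$. For $w\in\Fth$ and
$x\in X$, the path $wx$ is the unique one with prefix $w$ and
$\sigma^{d(w)}(wx)=x$. The space $\bar X$ of tilings of the plane carries
an action $\sigma$ of $\bZ^2$, and is the inverse limit of $X$ under $ST$.
Let $\pi:\bar X\to X$ be restriction to the first quadrant.

The path groupoid is
\[ \G_\theta=\{(x,p-q,y): x,y\in X,\ p,q\in\bN^2,\ \sigma^px=\sigma^qy\}, \]
with degree map $d(x,p,y)=p$. For fixed $p$, the sets
$\{(x,p,y):\sigma^{r+p}x=\sigma^ry\}$ are compact and open, and increase
with $r$ to $d^{-1}(p)$. So each compact subset of $d^{-1}(p)$ lies in one
of them. Every orbit of the subgroupoid $d^{-1}(0)$ is dense. By
\cite{KP}, $\ca(\Fth)$ is the reduced C*-algebra of $\G_\theta$, its
diagonal $\fD_\theta=\overline{\operatorname{span}}\{ww^*:w\in\Fth\}$ is
$\mathrm C(X)$, and $\G_\theta$ is topologically principal when $\Fth$ is
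aperiodic.

The topological full group $[[\G_\theta]]$ consists of the compact open
bisections with range and source equal to $X$. Equivalently, it is the
group of unitaries of the form $\sum_k v_kw_k^*$ with $v_k,w_k\in\Fth$. It
acts on $\G_\theta$ by \emph{inner} automorphisms.

We use two reconstruction theorems, for aperiodic $\theta$ and $\eta$. By
Renault \cite{Renault}, the homeomorphism $X_\theta\to X_\eta$ induced by a
diagonal-preserving $*$-isomorphism extends to an isomorphism
$\G_\theta\to\G_\eta$. By Matui \cite[Section~3]{Matui1}, every isomorphism
between the full groups, or between their commutator subgroups, is induced
by an isomorphism $\G_\theta\to\G_\eta$.

\subsection{Two finite graphs}
Write $i\cdot j$ for the top of the tile with bottom $i$ and right side
$j$. This extends to a right action of red words on $\bm$, and
\[ T^t(e_if_vz)=e_{i\cdot v}z\quad\text{for } v\in\bn^t,\ z\in X. \]
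The \emph{pair graph} of $\theta$, a standard object in the theory of
synchronizing automata, has as vertices the two-element subsets of $\bm$.
It has an edge labelled $j$ from $\{i,k\}$ to $\{i\cdot j,k\cdot j\}$
whenever $i\cdot j\ne k\cdot j$. Let $\rho(\theta)$ be the spectral radius
of its adjacency matrix.

Suppose that the pair graph is strongly connected, meaning that there is a
path of positive length from any vertex to any vertex. Then
$\rho(\theta)\ge1$. By the Perron--Frobenius Theorem there are $c,C>0$ such
that, for every vertex $\omega$ and every $t$,
\begin{equation}\label{E:PF}
 c\rho(\theta)^t\le
 \#\{v\in\bn^t: v\text{ labels a path ending at }\omega\}
 \le C\rho(\theta)^t .
\end{equation}

The \emph{corner graph} of $\theta$ is the bipartite multigraph on
$\bm\sqcup\bn$ which has one edge for each tile, joining its top to its
right side. It is \emph{asymmetric} if the identity is the only permutation
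of $\bm\sqcup\bn$ which preserves the edge multiplicities.

\begin{defn}\label{D:stiff}
The permutation $\theta$ is \emph{stiff} if
\begin{enumerate}
\item the pair graphs of $\theta$, $\theta^\circ$, $\theta^t$ and
$\theta^{t\circ}$ are strongly connected;
\item the numbers $\rho(\theta)-\rho(\theta^\circ)$ and
$\rho(\theta^t)-\rho(\theta^{t\circ})$ are non-zero and have the same sign;
\item the corner graphs of $\theta$ and $\theta^\circ$ are connected and
asymmetric;
\item every homomorphism $\Fth\to(\bR,+)$ is a function of the degree.
\end{enumerate}
A stiff permutation is \emph{forward} if the sign in (2) is positive.
\end{defn}

If $\theta$ is stiff, then so are $\theta^\circ$ and $\theta^t$. Exactly
one of $\theta$ and $\theta^\circ$ is forward, and $\theta^t$ is forward
when $\theta$ is. A cycle in the pair graph gives aperiodicity by
\cite[Corollary~4.1]{DY}. So stiff permutations are aperiodic.

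\section{Synchronization and Cocycles}

Let $p\in\bN^2$. Call a red word $v$ \emph{$p$-synchronizing} if the prefix
of degree $p$ of $f_vz$ is the same for all $z\in X$. The point of the
next lemma is that the exponential rate does not depend on $p$.

\begin{lem}\label{L:count}
Suppose that the pair graph of $\theta^\circ$ is strongly connected. For
each $p$ there is a constant $C$ such that, for all $t\ge1$, at most
$Ct^{p_1}\rho(\theta^\circ)^t$ words in $\bn^t$ fail to be
$p$-synchronizing.
\end{lem}

\begin{proof}
First let $p=(k,0)$. If $v$ is not $p$-synchronizing, then there are two
tiled $k\times t$ rectangles with left side $v$ and different bottom
sides. Compare their blue words at each height $s\in\{0,\dots,t\}$. A tile
is determined by its left side and top. So if these words agree in the
first $r$ places at height $s+1$, they do so at height $s$. Hence they
differ at every height, and the first place $r(s)$ at which they differ is
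a non-increasing function of $s$. Thus $\{0,\dots,t\}$ splits into at most
$k$ intervals on which $r(s)$ is constant.

Suppose that $r(s)=r$ for $a\le s\le b$. Between heights $a$ and $b$, the
rectangles agree in their first $r-1$ columns. Their $r$th columns
therefore have a common left side $v'$, and have different blue edges at
every height. So $v'$, read downwards, labels a path in the pair graph of
$\theta^\circ$. By \eqref{E:PF} there are $O(\rho(\theta^\circ)^{b-a})$
possibilities for $v'$. A tile is also determined by its bottom and right
side. So the part of $v$ between heights $a$ and $b$ is determined by $v'$
and a blue word of length $r-1<k$.

There are $O(t^k)$ ways to choose the intervals, and fewer than $k$ letters
of $v$ lie between consecutive intervals. Multiplying these estimates
proves the lemma for $p=(k,0)$.

If $v=v_1v_2$, where $|v_1|=l$ and $v_2$ is $(k,0)$-synchronizing, then $v$
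is $(k,l)$-synchronizing. This gives the general case.
\end{proof}

\begin{prop}\label{P:forward}
Let $\theta$ be stiff and forward, and let $c:\G_\theta\to\bR$ be a locally
constant homomorphism. Then there are $\xi\in\bR^2$ and a locally constant
function $h$ on $X$ such that
\begin{equation}\label{E:cob}
 c(x,p,y)=\ip{\xi,p}+h(x)-h(y).
\end{equation}
\end{prop}

\begin{proof}
We use the difference function which is standard in the cohomology of
higher rank actions \cite{KS,Schmidt}. Write $c(w,x)=c(wx,d(w),x)$, so that
$c(w'w,x)=c(w',wx)+c(w,x)$. Choose $N\ge1$ so that, for each generator $w$,
the number $c(w,x)$ depends only on the prefix of $x$ of degree $(N,N)$.
The same is then true for every word $w$. For $d(w)\ge(N,N)$, put
\[ F(w;x,y)=c(w,x)-c(w,y). \]
The following properties are immediate, for all words $w'$ and $g$:
\begin{itemize}
\item[(a)] $F(w'w;x,y)=F(w;x,y)$;
\item[(b)] $F(w;x,y)=0$ if $x$ and $y$ have the same prefix of degree $(N,N)$;
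\item[(c)] $F(wg;x,y)=F(w;gx,gy)+c(g,x)-c(g,y)$.
\end{itemize}
Let $D$ be the set of $p\le(N,N)$ in $\bN^2$ such that, for all $x$ and
$y$, the value $F(w;x,y)$ depends only on the suffix of $w$ of degree $p$.
It contains $(N,N)$ and is closed upwards in this square. If $d(w)\ge p$
for some $p\in D$, define $F(w;x,y)$ to be $F(w'w;x,y)$ for any $w'$ of
large degree. Properties (a), (b) and (c) continue to hold for such $w$. We
shall show that $0\in D$.

Suppose that $(k+1,N)\in D$. Fix a word $w$ of degree $(k,N)$, paths $x$
and $y$, and distinct $i_1,i_2\in\bm$. As
$\rho(\theta)>\rho(\theta^\circ)$, Lemma~\ref{L:count} and \eqref{E:PF}
provide a $(k+N,2N)$-synchronizing word $v$ which labels a path ending at
$\{i_1,i_2\}$. Choose $a_s\in\bm$ with $a_s\cdot v=i_s$ for $s=1,2$. Then
$e_{i_s}w$ is a suffix of $e_{a_s}f_vw$. Factor $f_vw=w_1g$ with
$d(w_1)=(k,N)$. The paths $w_1gx$ and $w_1gy$ have the same prefix of
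degree $(k+N,2N)$. So $gx$ and $gy$ have the same prefix of degree $(N,N)$.
By (a), (c) and (b),
\[ F(e_{i_s}w;x,y)=F(e_{a_s}w_1g;x,y)=c(g,x)-c(g,y). \]
The right side does not depend on $s$. Therefore $(k,N)\in D$. By
induction $(0,N)\in D$, and the same argument for $\theta^t$ gives
$(N,0)\in D$.

Next suppose that $p+\ep_1$ and $p+\ep_2$ lie in $D$, and let $d(w)=p$. For
each relation $e_if_j=f_{j'}e_{i'}$, property (a) gives
$F(f_jw;x,y)=F(e_{i'}w;x,y)$. The corner graph is connected, so all of
these values are equal. Hence $p\in D$. Descending induction on $p_1+p_2$
now shows that $0\in D$.

Thus $F(w;x,y)$ does not depend on $w$. It equals $h(y)-h(x)$, where
$h(x)=-c(w_0,x)$ for a fixed word $w_0$ of degree $(N,N)$. Now (c) says
that $c(g,x)-h(gx)+h(x)$ does not depend on $x$. This quantity is additive
in $g$, so it equals $\ip{\xi,d(g)}$ by Definition~\ref{D:stiff}(4). This
proves \eqref{E:cob} for the elements $(gx,d(g),x)$, which generate
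$\G_\theta$.
\end{proof}

A \emph{cocycle} on $\bar X$ will mean a locally constant function
$c:\bZ^2\times\bar X\to\bR$ with $c(p+q,x)=c(p,x)+c(q,\sigma^px)$.

\begin{thm}\label{T:cocycle}
Let $\theta$ be stiff.
\begin{enumerate}
\item Every cocycle on $\bar X$ has the form
$\ip{\xi,p}+h(x)-h(\sigma^px)$ with $h$ locally constant.
\item Every locally constant homomorphism $c:\G_\theta\to\bR$ has the form
\eqref{E:cob}. If $c$ takes integer values, then one can take
$\xi\in\bZ^2$ and $h:X\to\bZ$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) is unaffected by rotating the plane, so assume that $\theta$
is forward. Since
$c(p,\sigma^qx)=c(p,x)+c(q,\sigma^px)-c(q,x)$,
we may replace $c$ by a translate. We can therefore arrange that
$c(\ep_1,x)$ and $c(\ep_2,x)$ depend only on $\pi x$. Then so does $c(p,x)$
for every $p\in\bN^2$, and
\[ (\pi x,p-q,\pi y)\mapsto c(p,x)-c(q,y)
 \qquad(\sigma^p\pi x=\sigma^q\pi y) \]
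is a well defined locally constant homomorphism on $\G_\theta$. Apply
Proposition~\ref{P:forward}.

For (2), apply (1) to the cocycle $c(\pi x,p,\pi\sigma^px)$. If
$\pi x=\pi y$, then $h(x)-h(y)=h(\sigma^px)-h(\sigma^py)$ for all
$p\in\bN^2$, and this is zero for large $p$. So $h$ is a function on $X$,
and \eqref{E:cob} follows. If $c$ takes integer values, then $h$ is
constant modulo $\bZ$ on the orbits of $d^{-1}(0)$, which are dense. After
subtracting a constant, $h$ takes integer values, and then $\xi\in\bZ^2$.
\end{proof}

\section{Characterization of Conjugacy}

A \emph{code} is a continuous map $\phi:X_\theta\to X_\eta$ which commutes
with $S$ and $T$. The alphabets of $\theta$ and $\eta$ need not have the
same sizes. A code induces an equivariant map
$\bar\phi:\bar X_\theta\to\bar X_\eta$ with $\pi\bar\phi=\phi\pi$. We say
that $\phi$ \emph{factors through $S$} if $Sx=Sy$ implies $\phi x=\phi y$.

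\begin{lem}\label{L:many}
Let $\theta$ be stiff. Let $\phi:X_\theta\to X_\eta$ be a code with fibres
of bounded size which does not factor through $S$. Let $V_t$ be the set of
red words $u$ of $\Feta$ of length $t$ for which there are
$x,y\in X_\theta$ with
\[ Sx=Sy,\quad \phi x=e_af_uz',\quad \phi y=e_bf_uz'
 \quad\text{and}\quad a\cdot u\ne b\cdot u \]
for some $a$, $b$ and $z'$. Then $|V_t|\ge c\rho(\theta)^t$ for some $c>0$.
In particular, $\rho(\theta)\le\rho(\eta)$.
\end{lem}

\begin{proof}
Choose $i_0,k_0$ and $z$ with $\phi(e_{i_0}z)\ne\phi(e_{k_0}z)$. Let
$v\in\bn^t$ label a path ending at $\{i_0,k_0\}$, say $i\cdot v=i_0$ and
$k\cdot v=k_0$. Put $x=e_if_vz$ and $y=e_kf_vz$. As $\phi$ commutes with
$T$, there is a word $u$ of length $t$ with $\phi(f_vz)=f_u\phi(z)$. As it
commutes with $S$, we have $\phi x=e_af_u\phi(z)$ and
$\phi y=e_bf_u\phi(z)$ for some $a$ and $b$. Applying $T^t$ gives
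\[ e_{a\cdot u}\phi(z)=\phi(e_{i_0}z)\ne\phi(e_{k_0}z)=e_{b\cdot u}\phi(z). \]
So $u\in V_t$. The fibres of the map $v\mapsto u$ are no larger than those
of $\phi$, and the lower bound follows from \eqref{E:PF}. Finally, each
word in $V_t$ labels a path in the pair graph of $\eta$.
\end{proof}

\begin{lem}\label{L:separate}
Let $\eta$ be stiff, and let $\psi:X_\eta\to X_\theta$ be a code which does
not factor through $S$. There is a $p\in\bN^2$ such that
$\psi(e_af_uz)\ne\psi(e_bf_uz)$ whenever $u$ is $p$-synchronizing and
$a\cdot u\ne b\cdot u$.
\end{lem}

\begin{proof}
The paths $\psi(e_ay)$ and $\psi(e_by)$ have the same image under $S$. So
they are equal exactly when their first blue letters agree. By continuity,
there is a $p$ such that this depends only on $a$, $b$ and the prefix of
$y$ of degree $p$.

Choose $a_0,b_0$ and $z_0$ with $\psi(e_{a_0}z_0)\ne\psi(e_{b_0}z_0)$. Let
$u'$ label a path from $\{a\cdot u,b\cdot u\}$ to $\{a_0,b_0\}$, and put
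$y=f_uf_{u'}z_0$. A power of $T$ carries $\{e_ay,e_by\}$ onto
$\{e_{a_0}z_0,e_{b_0}z_0\}$. Hence $\psi(e_ay)\ne\psi(e_by)$. Since $u$ is
$p$-synchronizing, $y$ and $f_uz$ have the same prefix of degree $p$.
\end{proof}

\begin{thm}\label{T:conj}
Let $\theta$ and $\eta$ be stiff. Every $\bZ^2$-equivariant homeomorphism
$\bar X_\theta\to\bar X_\eta$ is a relabelling followed by a translation.
\end{thm}

\begin{proof}
The homeomorphism and its inverse are given by local rules. After they are
composed with suitable translations, they are induced by codes
$\phi:X_\theta\to X_\eta$ and $\psi:X_\eta\to X_\theta$. These satisfy
\[ \psi\phi=\sigma^q\quad\text{and}\quad\phi\psi=\sigma^q \]
for some $q\in\bN^2$, and so have fibres of bounded size. By first rotating
both planes if necessary, we may assume that $\eta$ is forward. Choose the
translations so that $q_1+q_2$ is as small as possible.

We claim that neither code factors through $S$. Suppose that
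$\phi=\phi_1S$. Then $\phi_1(z)=\phi(e_1z)$ is continuous, and it is a code
because $S$ is surjective. The pair graph of $\theta$ has a path of length
$q_2$, so there are $x,y$ with $Sx=Sy$ and $T^{q_2}x\ne T^{q_2}y$. As
$\sigma^qx=\sigma^qy$, we must have $q_1\ge1$. Cancelling $S$ on the right
shows that $\psi\phi_1$ and $\phi_1\psi$ both equal $\sigma^{q-\ep_1}$. This
contradicts minimality. The argument for $\psi$ is the same.

Lemma~\ref{L:many}, applied to $\psi$, gives
\[ \rho(\theta)\ge\rho(\eta)>\rho(\eta^\circ). \]
Let $p$ be given by Lemma~\ref{L:separate}, and let $V_t$ be the set
associated to $\phi$ in Lemma~\ref{L:many}. For large $t$,
Lemma~\ref{L:count} shows that $V_t$ contains a $p$-synchronizing word. The
corresponding paths satisfy $Sx=Sy$ and $\psi\phi x\ne\psi\phi y$.
Therefore $q_1=0$. The same reasoning for $\theta^t$ and $\eta^t$ gives
$q_2=0$. It is here that we need the two signs in
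Definition~\ref{D:stiff}(2) to agree.

Thus $\phi$ is a homeomorphism. For each $z\in X_\theta$, there are
bijections $\alpha_z$ and $\beta_z$ between the alphabets such that
\[ \phi(e_iz)=e_{\alpha_z(i)}\phi(z)\quad\text{and}\quad
 \phi(f_jz)=f_{\beta_z(j)}\phi(z). \]
Likewise $\phi(wz)=w'\phi(z)$ defines a bijection $w\mapsto w'$ between the
tiles. If $w$ has top $i$ and right side $j$, then applying $T$ and $S$
shows that $w'$ has top $\alpha_z(i)$ and right side $\beta_z(j)$. So
$(\alpha_z,\beta_z)$ is an isomorphism of corner graphs. By asymmetry, it
does not depend on $z$; call it $(\alpha,\beta)$. Applying $\phi$ to
$e_if_jz=f_{j'}e_{i'}z$ gives
$e_{\alpha(i)}f_{\beta(j)}=f_{\beta(j')}e_{\alpha(i')}$. Hence
$(\alpha,\beta)$ is a relabelling, and it induces $\phi$.
\end{proof}

Reading a tiling along the diagonal staircase identifies $\bar X$ with the
full shift $(\bm\times\bn)^{\bZ}$. The shift map is $s=\sigma^{(1,1)}$, and
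$\sigma^{\ep_1}$ becomes the reversible cellular automaton
\[ F_\theta:(i_k,j_k)_{k\in\bZ}\longmapsto
 \big(\theta^{-1}(i_{k+1},j_k)\big)_{k\in\bZ}. \]
This is the brickwork circuit with gate $\theta^{-1}$.

\begin{cor}\label{C:CA}
Let $\theta$ be stiff. The centralizer of $F_\theta$ in the automorphism
group of the full shift is generated by $F_\theta$ and $s$. If locally
constant real functions $f$ and $g$ satisfy the conservation law
$f\circ F_\theta-f=g\circ s-g$, then $f$ is a constant plus $h-h\circ s$
for some locally constant $h$.
\end{cor}

\begin{proof}
By asymmetry, $\theta$ has no non-trivial relabelling onto itself. So the
first claim follows from Theorem~\ref{T:conj}. The conservation law says
that there is a cocycle with $c((1,1),\cdot)=f$ and $c(\ep_1,\cdot)=g$.
Apply Theorem~\ref{T:cocycle}(1).
\end{proof}

\section{Stiffness of Random Permutations}

\begin{thm}\label{T:typical}
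Fix $K\ge1$. The proportion of permutations of $\bm\times\bn$ which are
stiff tends to $1$ as $n\to\infty$, uniformly for $1/K\le m/n\le K$.
\end{thm}

Throughout this section $\theta$ is uniformly distributed. Then so are
$\theta^\circ$, $\theta^t$ and $\theta^{t\circ}$, and each lemma applies to
all four. Constants may depend on $K$. We write $A\lesssim B$ if
$|A|\le B(\log n)^C$ for some constant $C$ and all large $n$. An event has
\emph{high probability} if its probability tends to $1$.

We call the points of $\bm\times\bn$ \emph{cells}, and we identify the cell
$(i,j)$ with the tile having bottom $i$ and right side $j$. The tops form a
uniformly random arrangement of $n$ copies of each letter of $\bm$. Given
the tops of $s$ cells, another cell has a prescribed top with probability
at most $n/(mn-s)$.

Let $\tilde\theta$ be obtained by exchanging the values of $\theta$ at two
independent uniformly random cells. This random walk has spectral gap
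$2/(mn)$ \cite{DS}. So every real function $H$ satisfies
\begin{equation}\label{E:poincare}
 \Var H\le \frac{mn}{4}\,\bE\big(H(\tilde\theta)-H(\theta)\big)^2 .
\end{equation}

Let $a(j,k)$ be the number of tiles with right side $j$ and top $k$. Let
$b(i,k)$ be the number with bottom $i$ and top $k$. For a vertex
$\omega=\{i,k\}$ of the pair graph, let $\nu(\omega)$ be the number of $j$
with $i\cdot j=k\cdot j$.

\begin{lem}\label{L:tables}
Outside an event whose probability is smaller than any power of $1/n$:
\begin{enumerate}
\item all values of $a$, $b$ and $\nu$ are at most $\log n$;
\item for all $k\ne l$,
\[ \sum_j a(j,k)a(j,l)-n\lesssim\sqrt n,\qquad
   \sum_i b(i,k)b(i,l)-\frac{n^2}m\lesssim\sqrt n; \]
\item $\sum_j a(j,k)^2\ge 3n/2$ for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $s=\lceil\log n\rceil$. A union bound shows that any one of the values
in (1) is at least $s$ with probability at most $(2K)^s/s!$.

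For (2), condition on the set of cells with top $k$, assuming that it
satisfies the bounds on $a$ and $b$ in (1). The cells with top $l$ form a
random $n$-element subset of the other $mn-n$ cells. The first sum in (2)
adds the weights $a(j,k)\in[0,\log n]$ over the cells $(i,j)$ of this
subset. Its mean is
\[ \frac1{m-1}\sum_j a(j,k)\big(m-a(j,k)\big)=n+O(\log n). \]
By Hoeffding's inequality for sampling without replacement \cite{Hoeffding},
a deviation of $\sqrt n\log^2n$ has probability at most $2e^{-2\log^2n}$.
The second sum is handled in the same way.

The number of $j$ with $a(j,k)>0$ has mean $(1-e^{-1}+o(1))n$. It changes
by at most one if one of the $n$ cells with top $k$ is moved. By Azuma's
inequality it is at most $2n/3$, except with exponentially small
probability. As $\sum_ja(j,k)=n$, the Cauchy--Schwarz inequality gives (3).
\end{proof}

Call $\theta$ \emph{regular} if it satisfies these conclusions. Consider
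the matrices $a_0=[a(j,k)-1]$ and $b_0=[b(i,k)-n/m]$. For regular $\theta$,
the matrices $a_0^*a_0$ and $b_0^*b_0$ have diagonal entries $\lesssim n$
and off-diagonal entries $\lesssim\sqrt n$. Hence the operator norms
satisfy
\begin{equation}\label{E:norms}
 \|a_0\|\lesssim n^{3/4}\quad\text{and}\quad\|b_0\|\lesssim n^{3/4}.
\end{equation}

\begin{lem}\label{L:easy}
Conditions $(3)$ and $(4)$ of Definition~$\ref{D:stiff}$ hold with high
probability.
\end{lem}

\begin{proof}
We may assume that $\theta$ and $\theta^t$ are regular. Suppose that a
homomorphism takes the values $x_i$ on $e_i$ and $y_j$ on $f_j$. After
subtracting a linear function of the degree, $\sum x_i=\sum y_j=0$. Add the
equations $x_i+y_j=y_{j'}+x_k$ over the $n$ tiles with top $k$. Each $j'$
occurs once, and we obtain $nx=b_0^*x+a_0^*y$. By \eqref{E:norms},
$\|x\|\le\frac13(\|x\|+\|y\|)$ for large $n$. Using $\theta^t$ gives the
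same bound for $\|y\|$. So $x=y=0$, which proves (4).

By Lemma~\ref{L:tables}(2), any two blue vertices of the corner graph have
a common neighbour. No vertex is isolated, so the graph is connected. By
parts (2) and (3) of that lemma,
$\sum_j(a(j,k)-a(j,l))^2\ge n/2$ when $k\ne l$. Hence
$a(j,k)\ne a(j,l)$ for at least $n/\log^3n$ values of $j$. An automorphism
which carries $k$ to $l$ must move all of these $j$. The same holds with
the colours exchanged. So a non-trivial automorphism which preserves
colours moves at least $n/\log^3n$ vertices of each colour. It therefore
moves at least $L=n^2/\log^6n$ positions in the table $a$. An automorphism
which exchanges the colours fixes at most $n$ positions, and so also moves
at least $L$.

The probability of a table $a$ with the correct row and column sums is
proportional to $\prod 1/a(j,k)!$. So $a$ is distributed as a table of
independent Poisson variables of mean one, conditioned on those sums. By
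Stirling's formula, the conditioning event has probability
\[ \frac{e^{-mn}(mn)!}{(m!)^n(n!)^m}=e^{-O(n\log n)}. \]
Invariance under a given permutation which moves $L$ positions forces
equality in at least $L/3$ disjoint pairs of positions. For the independent
table this has probability at most $e^{-L/3}$. There are at most
$2\,m!\,n!=e^{O(n\log n)}$ permutations to consider. So the corner graph of
$\theta$ is asymmetric with high probability, and likewise that of
$\theta^\circ$.
\end{proof}

We turn to the pair graph. Let $P$ be its adjacency matrix and
$M=\binom m2$. Give functions on the vertices the inner product
$\ip{f,g}=M^{-1}\sum_\omega f(\omega)g(\omega)$. Let $Q$ be the orthogonal
projection onto the complement of the constant function $\one$, and put
$W=QPQ$. Observe that
\[ P\one=n-\nu\quad\text{and}\quad
 (P^*\one)(\{k,l\})=\sum_ja(j,k)a(j,l). \]
For regular $\theta$, the operators $QP$ and $QP^*$ therefore have norm at
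most $4n$ on $\ell^\infty$. For each fixed $s\ge1$, it follows that
\begin{equation}\label{E:sup}
 \|(QP)^s\one\|_\infty\lesssim n^{s-1}\quad\text{and}\quad
 \|(QP^*)^s\one\|_\infty\lesssim n^{s-1/2}.
\end{equation}

\begin{lem}\label{L:gap}
With high probability, $\|W\|\le n^{0.9}$.
\end{lem}

\begin{proof}
The trace of $(PP^*)^3$ counts closed walks of six edges, traversed
alternately forwards and backwards. Fix the six labels, and let $Z$ be the
number of such walks when $\theta$ is regular and $0$ otherwise. In the
regular case, each vertex has at most one outgoing edge and at most
$\log^2n$ incoming edges with a given label.

If the labels are distinct, then the six edges involve twelve different
cells, and
\[ \bE Z\le M^6\,2^6\Big(\frac n{mn-12}\Big)^{12}\le 1+O(n^{-2}). \]
There are $O(n^5)$ other sequences in which some label occurs only once.
For these, condition on the tops of all cells whose right side is one of
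the remaining labels. Either $\theta$ cannot be regular, or the number of
choices for the other five edges is $\lesssim M$. The sixth edge is then
present with probability $O(1/M)$. So $\bE Z\lesssim1$. Finally, there are
$O(n^3)$ sequences in which every label is repeated, and for these
$Z\lesssim M$. So the integral of $\operatorname{tr}(PP^*)^3$ over the
regular permutations is at most $n^6+n^5(\log n)^C$.

Deleting the off-diagonal blocks of an operator does not increase its
Schatten norms. Hence, for regular $\theta$,
\[ \|W\|^6\le\operatorname{tr}(PP^*)^3-\ip{P\one,\one}^6
 \le\operatorname{tr}(PP^*)^3-(n-\log n)^6. \]
The integral of the right side over the regular permutations is
$\lesssim n^5$. Markov's inequality completes the proof.
\end{proof}

Let $\tau(\theta)=\sum_\omega\nu(\omega)$. This is the number of unordered
pairs of tiles with the same top and the same right side. In particular,
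\begin{equation}\label{E:tau}
 \tau(\theta^t)=\tau(\theta).
\end{equation}
This identity is the reason that the two signs in
Definition~\ref{D:stiff}(2) typically agree. Define also
\[ H(\theta)=\sum_{s=1}^{10}n^{-s}\ip{P(QP)^s\one,\one}. \]

\begin{lem}\label{L:rho}
With high probability, the pair graph is strongly connected and
\[ \rho(\theta)-\Big(n-\frac{\tau(\theta)}M+H(\theta)\Big)\lesssim n^{-3/2}. \]
\end{lem}

\begin{proof}
Assume that $\theta$ is regular and $\|W\|\le n^{0.9}$. Put
$\mu=\ip{P\one,\one}=n-\tau(\theta)/M$, $f=QP\one$ and $g=QP^*\one$. Note
that $|\mu-n|\le\log n$. For $|z-\mu|\le1$, estimate \eqref{E:sup} gives
$\ip{(z-W)^{-1}f,g}\lesssim n^{-1/2}$. So there is a real $z$ in this
interval with
\begin{equation}\label{E:z}
 z=\mu+\ip{(z-W)^{-1}f,g}=\mu+\sum_{t\ge0}z^{-t-1}\ip{W^tf,g}.
\end{equation}
A direct calculation shows that
\[ R=\one+(z-W)^{-1}f\quad\text{and}\quad L=\one+(z-W^*)^{-1}g \]
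satisfy $PR=zR$ and $P^*L=zL$. Expand these in powers of $W$ and $W^*$.
Estimate the first twenty terms by \eqref{E:sup}, and the rest using
$\|\cdot\|_\infty\le\sqrt M\|\cdot\|_2$. This shows that $R$ and $L$ are
uniformly $1+o(1)$, and so are strictly positive. Hence $z=\rho(\theta)$.

The stochastic matrix $[P(\omega,\omega')R(\omega')/zR(\omega)]$ has the
strictly positive stationary vector $LR$, so it has no transient states.
Thus $P$ is a direct sum of irreducible matrices, each with eigenvalue $z$.
If there were two summands, then $P$ would have an eigenvector for $z$
orthogonal to $\one$. This is impossible because $\|W\|<z$. So the pair
graph is strongly connected.

The terms of \eqref{E:z} with $t\ge10$ have sum $\lesssim n^{-3/2}$. For
$t<10$ we have
$\ip{W^tf,g}=\ip{P(QP)^{t+1}\one,\one}\lesssim n^{t+1/2}$. As
$z-n\lesssim1$, replacing $z$ by $n$ in these terms makes an error
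$\lesssim n^{-3/2}$.
\end{proof}

We do not need to evaluate the correction $H$. It has the same mean for
$\theta$ and $\theta^\circ$, so a bound on its variance is enough.

\begin{lem}\label{L:variance}
$\Var H\lesssim n^{-5/2}$.
\end{lem}

\begin{proof}
We use \eqref{E:poincare}. Since $H=O(n)$ always, we may restrict to the
event that $\theta$ and $\tilde\theta$ are both regular. Let the exchanged
cells be $(i,j)$ and $(i',j')$, with tops $k$ and $k'$ for $\theta$. Let
$\tilde P$ be the matrix for $\tilde\theta$, and put $\Delta=\tilde P-P$.
The change in $\ip{P(QP)^s\one,\one}$ is
\[ \sum_{\alpha+\beta=s}\ip{\Delta f_\beta,g_\alpha},\quad\text{where }
 f_\beta=(QP)^\beta\one\text{ and }g_\alpha=(Q\tilde P^*)^\alpha\one . \]
It suffices to show that each term has mean square $\lesssim n^{2s-9/2}$.

The only edges which change are those labelled $j$ leaving a pair
containing $i$, and those labelled $j'$ leaving a pair containing $i'$. So
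the absolute values of the entries of $\Delta$ sum to at most $4m$. If
$\alpha,\beta\ge1$, then \eqref{E:sup} shows that the term is
$\lesssim(m/M)n^{s-3/2}\lesssim n^{s-5/2}$.

The edge labelled $j$ leaving $\{i,l\}$ can appear or disappear only if
$l\cdot j=i\cdot j$ for one of the two permutations, and similarly for $j'$.
By regularity, $\sum_\omega|(\Delta\one)(\omega)|\lesssim1$. So the term
with $\beta=0$ is $\lesssim n^{s-1/2}/M\lesssim n^{s-5/2}$.

There remains the term $\ip{f_s,\Delta^*\one}$. If $j=j'$ or $k=k'$, then
the table $a$ is unchanged and this term is zero. Otherwise, for
$l\notin\{k,k'\}$,
\[ (\Delta^*\one)(\{k,l\})=a(j',l)-a(j,l)=-(\Delta^*\one)(\{k',l\}). \]
Also $(\Delta^*\one)(\{k,k'\})\lesssim1$, and $\Delta^*\one$ vanishes
elsewhere. Regard $f_s$ as a symmetric $m\times m$ matrix with zero
diagonal, and let $Y$ be the matrix product $a_0f_s$. Up to an error
$\lesssim n^{s-1}$,
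\[ M\ip{f_s,\Delta^*\one}=Y(j',k)-Y(j,k)+Y(j,k')-Y(j',k'). \]
By \eqref{E:norms} and \eqref{E:sup}, the sum of the squares of the entries
of $Y$ is $\lesssim n^{3/2}m^2n^{2s-2}$. The matrix $Y$ depends only on
$\theta$. Given $\theta$, each of the four pairs of indices takes any
particular value with probability at most $(\log n)/(mn)$. So
$M\ip{f_s,\Delta^*\one}$ has mean square $\lesssim n^{2s-1/2}$. Dividing by
$M^2$ gives the required bound.
\end{proof}

\begin{lem}\label{L:anti}
With high probability, $|\tau(\theta^\circ)-\tau(\theta)|\ge n^{0.9}$.
\end{lem}

\begin{proof}
The number $\tau(\theta^\circ)$ counts pairs of tiles with the same bottom
and the same left side. A \emph{domino} is a pair of cells $(i,j)$,
$(i+1,j)$ with $i<m$ odd and $j\le n/2$. To \emph{flip} it is to exchange
the values of $\theta$ at these cells. Flips commute, preserve the uniform
distribution, and do not change $\tau(\theta)$.

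Consider the left sides of the $2n$ tiles with bottom $i$ or $i+1$. Call
the domino \emph{useful} if the left side of one of its cells occurs
exactly once in this list, while that of the other occurs exactly twice,
the second time on a cell with right side greater than $n/2$. Flips do not
change the set of useful dominoes. A useful domino contributes $1$ to
$\tau(\theta^\circ)$ in one of its positions and $0$ in the other,
regardless of the positions of all other dominoes. Let $U$ be the number of
useful dominoes, and condition on $\theta$ up to flips of these. Then
$\tau(\theta^\circ)-\tau(\theta)$ is a constant plus a binomial variable
with parameters $U$ and $1/2$.

The two left sides of a given domino are distinct with probability tending
to one. Each occurs on $m-1$ further tiles, in uniformly random cells. So
the numbers of further occurrences in the list converge to independent
Poisson variables of mean $2$, and the domino is useful with probability
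tending to $2e^{-4}$. Thus $\bE U\ge cn^2$ for some $c>0$. In any one list,
a red letter is the left side of a cell of at most one useful domino.
Hence changing $\theta$ at two cells changes $U$ by $O(1)$. By
\eqref{E:poincare}, $\Var U=O(n^2)$. So $U\ge cn^2/2$ with high
probability. In that case the binomial variable takes each value with
probability $O(1/n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:typical}$]
Conditions (3) and (4) are Lemma~\ref{L:easy}, and condition (1) is
contained in Lemma~\ref{L:rho}. By Lemma~\ref{L:variance} and Chebyshev's
inequality, $|H(\theta)-H(\theta^\circ)|\le n^{-1.2}$ with high
probability. Put $\delta=\tau(\theta^\circ)-\tau(\theta)$. By
Lemma~\ref{L:rho} and \eqref{E:tau}, with high probability
\begin{align*}
 \rho(\theta)-\rho(\theta^\circ)&=\delta\big/\tbinom m2+O(n^{-1.2}),\\
 \rho(\theta^t)-\rho(\theta^{t\circ})&=\delta\big/\tbinom n2+O(n^{-1.2}).
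\end{align*}
By Lemma~\ref{L:anti}, both main terms have modulus at least $cn^{-1.1}$
with high probability. Then both differences have the sign of $\delta$,
which is condition (2).
\end{proof}

\section{Rigidity and the Diagonal of $\ca(\Fth)$}

Two continuous homomorphisms $\Phi,\Phi':\G_\theta\to\G_\eta$ are
\emph{similar} if there is a continuous map $u:X_\theta\to\G_\eta$ with
\[ \Phi(x,p,y)=u(x)\,\Phi'(x,p,y)\,u(y)^{-1}. \]
Similarity is an equivalence relation which respects composition. It
preserves properness, because $u$ has compact range. An isomorphism
$\chi:\Fth\to\Feta$ induces maps of the path spaces and groupoids, which we
also call $\chi$.

\begin{thm}\label{T:main}
Let $\theta$ and $\eta$ be stiff, and let $\Phi$ be an isomorphism of
$\G_\theta$ onto the reduction of $\G_\eta$ to a clopen set
$V\subset X_\eta$. Then $\Phi$ is similar to an isomorphism induced by some
$\chi:\Fth\simeq\Feta$. If $V=X_\eta$, then $\Phi$ is $\chi$ followed by an
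inner automorphism.
\end{thm}

\begin{proof}
Choose a word $w$ with $wX_\eta\subset V$. The map
$\iota(x,p,y)=(wx,p,wy)$ is similar to the identity, by means of
$x\mapsto(wx,d(w),x)$. Put $\Psi=\Phi^{-1}\iota$. Then $\Phi$ and $\Psi$
are proper, and $\Psi\Phi$ is similar to the identity.

Apply Theorem~\ref{T:cocycle}(2) to the two coordinates of $d\circ\Phi$.
This gives an integer matrix $A$ and a continuous $h:X_\theta\to\bZ^2$ with
\[ d(\Phi(x,p,y))=Ap+h(x)-h(y). \]
By adding a constant, we may assume that $h\ge0$. Conjugating by
$(\Phi x,h(x),\sigma^{h(x)}\Phi x)$ shows that $\Phi$ is similar to
\[ \Phi_1(x,p,y)=(\kappa x,Ap,\kappa y),\quad\text{where }
 \kappa x=\sigma^{h(x)}\Phi x. \]
Note that $\kappa$ is continuous and open. In the same way, $\Psi$ is
similar to a homomorphism $\Psi_1(x,p,y)=(\lambda x,Bp,\lambda y)$. The
product $\Psi_1\Phi_1$ is similar to the identity, say by means of
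$x\mapsto(\lambda\kappa x,k(x),x)$. Then $(BA-I)p=k(x)-k(y)$ for all
$(x,p,y)\in\G_\theta$. The right side is bounded, so $BA=I$. As orbits are
dense, $k$ is constant.

We claim that $A\bN^2\subset\bN^2$. Suppose that $p\in\bN^2$ and that
$p'=Ap$ has $p'_1<0$. The pair graph of $\eta$ has arbitrarily long paths.
By compactness, there are $\bar x,\bar y\in\bar X_\eta$ which agree on the
right half plane and differ on every blue edge of the column immediately to
its left. Put $x_t=\pi\sigma^{tp'}\bar x$ and $y_t=\pi\sigma^{tp'}\bar y$
for $t\ge0$. Then $x_0=y_0$ and $g_t=(x_t,0,y_t)\in\G_\eta$. Moreover
$\sigma^rx_t=\sigma^ry_t$ only if $r_1\ge t|p_1'|$. So the sequence $g_t$
lies in no compact set.

On the other hand, the elements $(x_t,p',x_{t+1})$ and $(y_t,p',y_{t+1})$
do lie in a compact set. Their images under $\Psi_1$ have degree $Bp'=p$.
So there is an $r$ with
$\sigma^{r+p}\lambda x_t=\sigma^r\lambda x_{t+1}$ for all $t$, and likewise
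for $y_t$. As $p\ge0$, induction gives
\[ \sigma^r\lambda x_t=\sigma^{r+tp}\lambda x_0=\sigma^r\lambda y_t . \]
Thus the sequence $\Psi_1(g_t)$ lies in a compact set, contrary to
properness. The case $p_2'<0$ is excluded using $\eta^t$. This proves the
claim. By symmetry, $B\bN^2\subset\bN^2$. Hence $A$ is a permutation
matrix. Replacing $\eta$ by $\eta^t$ if necessary, we may assume that
$A=B=I$.

It remains to pass to the two-sided shifts; compare \cite{CR}. By
compactness, $\phi=\sigma^r\kappa$ and $\psi=\sigma^r\lambda$ are codes for
all large $r$. For large $r$ we also have
\[ \psi\phi=\sigma^r\psi\kappa=\sigma^{2r}\lambda\kappa=\sigma^{2r-k}, \]
and $\phi$ is surjective because the range of $\kappa$ contains a cylinder
set. From $\phi\psi\phi=\sigma^{2r-k}\phi$ we get
$\phi\psi=\sigma^{2r-k}$. So $\bar\phi$ is an equivariant homeomorphism. By
Theorem~\ref{T:conj}, $\bar\phi=\sigma^q\chi$ for some $q\in\bZ^2$ and some
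relabelling $\chi$. Therefore $x\mapsto(\kappa x,r-q,\chi x)$ is a
continuous map into $\G_\eta$, and it shows that $\Phi_1$ is similar to
$\chi$.

Finally suppose that $V=X_\eta$, and let $u$ implement the similarity of
$\Phi$ and $\chi$. The range of $u(x)$ is $\Phi x$ and its source is
$\chi x$. Both maps are homeomorphisms onto $X_\eta$. So $u(X_\theta)$ is a
compact open bisection belonging to $[[\G_\eta]]$.
\end{proof}

\begin{cor}\label{C:class}
For stiff $\theta$ and $\eta$, the following are equivalent.
\begin{enumerate}
\item $\eta$ is a relabelling of $\theta$ or of $\theta^t$.
\item There is a $*$-isomorphism of $\ca(\Fth)$ onto $\ca(\Feta)$ which
carries $\fD_\theta$ onto $\fD_\eta$.
\item $\G_\theta$ and $\G_\eta$ have isomorphic reductions to non-empty
clopen sets.
\item The groups $[[\G_\theta]]$ and $[[\G_\eta]]$ are isomorphic.
\item Their commutator subgroups are isomorphic.
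\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies the others. Each of (2), (4) and (5) implies (3) by the
theorems of Renault and Matui quoted in \ref{S:groupoid}. Every non-empty
clopen set contains a cylinder $wX_\theta$, and $\G_\theta$ is isomorphic
to its reduction to that cylinder. So (3) implies (1) by
Theorem~\ref{T:main}.
\end{proof}

\begin{cor}\label{C:out}
Let $\theta$ be stiff. Every automorphism of $\G_\theta$ and every
automorphism of the group $[[\G_\theta]]$ is inner. Every automorphism of
$\ca(\Fth)$ which carries $\fD_\theta$ onto itself agrees on $\fD_\theta$
with conjugation by a unitary in $[[\G_\theta]]$. That is, the outer Weyl
group is trivial.
\end{cor}

\begin{proof}
An automorphism of $\Fth$ induces an automorphism of the corner graph, and
so is the identity. Now apply Theorem~\ref{T:main} and the two
reconstruction theorems.
\end{proof}

\begin{cor}
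Let $m,n\to\infty$ with $m/n$ and $n/m$ bounded. Then the 2-graphs $\Fth$
give rise to
\[ (1-o(1))\,\frac{(mn)!}{m!\,n!} \]
pairwise non-conjugate Cartan subalgebras of
$\mathcal O_m\otimes\mathcal O_n$ with trivial outer Weyl group, or half
this number when $m=n$.
\end{cor}

\begin{proof}
For stiff $\theta$, the semigroup has no non-trivial automorphisms. So
exactly $m!\,n!$ permutations define a semigroup isomorphic to $\Fth$, or
twice as many when $m=n$. Combine Theorem~\ref{T:typical} with
Corollaries~\ref{C:class} and~\ref{C:out} and the isomorphism
$\ca(\Fth)\simeq\mathcal O_m\otimes\mathcal O_n$ of \cite{Evans}.
\end{proof}

\end{document}
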